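\documentclass[12pt,leqno]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{as}{Assumption}
\newtheorem{cond}{Condition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\proj}{proj}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lpi}{\underline{\pi}}
\newcommand{\hpi}{\overline{\pi}}
\newcommand{\lth}{\underline{\theta}}
\newcommand{\hth}{\overline{\theta}}

\begin{document}

\title{A Short Proof of the Optimality of Royalty Caps\\ in Auctions with Costly Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ball and Pekkarinen (2026) show that a seller who must pay to verify the income from an asset does best by auctioning it for cash plus capped linear royalties. We give a short proof of their theorem under the original assumptions. Their bound on the seller's payoff rests on an auxiliary penalty rule and two envelope theorems. We obtain it directly from the constraints against under-reporting. These constraints make utility increasing, first in income and then in type, and an increasing function rises by at least the integral of its slope. As a by-product, the auction remains optimal if over-reports need not be deterred and penalties need not be monotone. (JEL D44, D82, D86)
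\end{abstract}

\section{Introduction}

Consider a licensee who is tempted to leave one dollar off his sales report. The lower report is audited with probability $a$, and an audit can cost him at most $\phi$ for the missing dollar. By hiding the dollar he keeps at least $1-\phi a$ of it in expectation. A contract that induces honest reports must let him keep as much.

In this paper, we turn this observation into a short proof of the main theorem of \citet{BP}. In their model, bidders are privately informed about the income they would earn from an asset. The winner later learns his actual income, which the seller can see only through a costly audit. Their Theorem~1 gives an optimal mechanism. The winner pays cash and a linear royalty with a cap, the cap falls with his bid, and he is audited whenever he pays less than the cap.

The hard part of the theorem is the upper bound on the seller's payoff. A penalty may depend on true income, and it may have a kink exactly at the truthful report. The usual formula for information rents is then unavailable. Ball and Pekkarinen modify the penalty rule, derive an exact envelope representation of utility at each reporting stage, and finally bound the unknown derivative that appears in these representations.

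We never represent utility exactly. Let $w$ be an agent's utility as a function of income, and let $M$ be the total of the shares $1-\phi a$ up to that income, weighted by the chance of winning. The observation above implies that $w-M$ is increasing. Higher types have stochastically higher incomes, so the unknown remainder $w-M$ can only add to what they gain by imitating lower types. It can therefore be discarded, whatever its kinks or jumps. What is left is an explicit function of the allocation and auditing rules. Lemma~\ref{lem:rent} states the resulting bound on rents, and Theorem~\ref{thm:main} follows from it. The proofs use only the basic theorems of Lebesgue integration.

\subsection*{Related Literature}

The model, the virtual value, and Theorem~\ref{thm:main} are due to \citet{BP}, who combine contingent-payment auctions \citep{DKS}, costly state verification \citep{Townsend}, and sequential screening \citep{CourtyLi,EsoSzentes}. Theirs is the only earlier proof that we know of. We keep its outline, which comes from \citet{Myerson}: bound the payoff, maximize the bound pointwise, and check incentives. Our contribution is the proof of the bound. Section~\ref{sec:comparison} says which steps are removed and which are borrowed.

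Working with downward constraints alone is an established idea. \citet{Moore}, \citet{Celik}, and \citet{KS} study it with one agent, and \citet{Yoon} with several. In particular, \citet{KS} characterize one-directional incentive compatibility by a lower bound on changes in rent. Inequalities also take the place of the envelope formula in \citet{CarbajalEly} and \citet{BK}. In these papers the agent learns his private information all at once. Here a one-sided bound must be passed from the second reporting stage back to the first.

That audit probabilities limit how fast payments can rise with income is familiar from tax enforcement \citep{BorderSobel,SanchezSobel}. The inequality for increasing functions is Lebesgue's, and we include its textbook proof \citep[Chapter~5]{Royden}.

\section{Model}\label{sec:model}

This section and the next restate the problem of \citet{BP}.

\paragraph{Setting}
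A principal sells one asset to agents $i=1,\dots,N$. Everyone is risk neutral and no one discounts. The types $\theta_i\in\Theta_i=[\lth_i,\hth_i]$ are private and independent, with distributions $F_i$ and continuous densities $f_i>0$.

If type $\theta_i$ obtains the asset, his income $\pi_i$ has distribution $G_i(\cdot|\theta_i)$ and mean $\theta_i$. Its density $g_i(\cdot|\theta_i)$ is continuous and positive on the support $\Pi_i(\theta_i)=[\lpi_i(\theta_i),\hpi_i(\theta_i)]$. The endpoints satisfy $0\le\lpi_i<\hpi_i<\infty$ and are continuous and weakly increasing in the type. The union of the supports is a compact interval $\Pi_i$.

The functions $G_i(\pi_i|\cdot)$ share a Lipschitz constant $L$. On the set of types whose support has $\pi_i$ in its interior, $G_i(\pi_i|\cdot)$ has a continuous derivative $G_{i,2}(\pi_i|\cdot)<0$. Elsewhere we set $G_{i,2}=0$. Income thus increases with the type in the sense of first-order stochastic dominance.

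\paragraph{Mechanisms}
A direct mechanism $(q,t,r,a,p)$ runs as follows. The agents report a profile $\theta'$. Agent $i$ pays a transfer $t_i(\theta')$ and wins with probability $q_i(\theta')\ge0$, where $\sum_i q_i\le1$. If he wins, he privately observes $\pi_i$, reports some $\pi_i'\in\Pi_i(\theta_i')$, and pays a royalty $r_i(\theta',\pi_i')$. With probability $a_i(\theta',\pi_i')$, the principal then spends $c_i$ on an audit, learns $\pi_i\in\Pi_i$, and collects a penalty $p_i(\theta',\pi_i',\pi_i)$. Payments may have either sign. As usual, all rules are measurable and the expectations below are taken to exist. Penalties are restricted by given parameters $\phi_i\in[0,1]$.

\begin{cond}[Generalized double monotonicity]\label{cond}
For every agent $i$, all reports $(\theta',\pi_i')$, and all $\pi_i<\hat\pi_i$ in $\Pi_i$,
\[
0\le p_i(\theta',\pi_i',\hat\pi_i)-p_i(\theta',\pi_i',\pi_i)\le\phi_i(\hat\pi_i-\pi_i).
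\]
\end{cond}

\section{Principal's program}\label{sec:program}

Suppose that agent $i$ reports $\theta_i'$ while the others are truthful, and write $\theta'=(\theta_i',\theta_{-i})$. Define
\begin{align*}
T_i(\theta_i')&=\E_{\theta_{-i}}[t_i(\theta')],\\
u_i(\theta_i',\pi_i'|\pi_i)&=\E_{\theta_{-i}}\bigl[q_i(\theta')\bigl(\pi_i-r_i(\theta',\pi_i')-a_i(\theta',\pi_i')\,p_i(\theta',\pi_i',\pi_i)\bigr)\bigr],\\
U_i(\theta_i'|\theta_i)&=\E_{\pi_i|\theta_i}\bigl[u_i(\theta_i',\proj_{\Pi_i(\theta_i')}\pi_i\,|\,\pi_i)\bigr].
\end{align*}
Here $\proj_{\Pi_i(\theta_i')}\pi_i$ is the admissible income report nearest to $\pi_i$. The \emph{rent} of type $\theta_i$ is $V_i(\theta_i)=U_i(\theta_i|\theta_i)-T_i(\theta_i)$.

Call a mechanism \emph{feasible} if it satisfies Condition~\ref{cond} and, for all $i$, all $\theta_i,\theta_i'\in\Theta_i$, and all $\pi_i,\pi_i'\in\Pi_i(\theta_i)$,
\begin{align}
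u_i(\theta_i,\pi_i|\pi_i)&\ge u_i(\theta_i,\pi_i'|\pi_i),\tag{$\mathrm{IC}_\pi$}\label{ICpi}\\
V_i(\theta_i)&\ge U_i(\theta_i'|\theta_i)-T_i(\theta_i'),\tag{$\mathrm{IC}_\theta$}\label{ICth}\\
V_i(\theta_i)&\ge0.\tag{IR}\label{IR}
\end{align}
A feasible mechanism is \emph{optimal} if no other feasible mechanism yields a higher value of the principal's payoff
\[
\sum_{i=1}^N\E\Bigl[t_i(\theta)+q_i(\theta)\Bigl(r_i(\theta,\pi_i)+a_i(\theta,\pi_i)\bigl(p_i(\theta,\pi_i,\pi_i)-c_i\bigr)\Bigr)\Bigr].
\]
In the $i$th term, $\pi_i$ is drawn from $G_i(\cdot|\theta_i)$ given $\theta$.

Feasibility leaves out some joint misreports of type and income, so the program is a relaxation. Its solution will meet a stronger standard. A mechanism is \emph{dominant-strategy incentive compatible} if, against every fixed profile of opposing reports, honesty at both stages is optimal among all reporting strategies. It is \emph{dominant-strategy individually rational} if honesty yields nonnegative expected utility against every such profile.

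\section{Solving for an optimal mechanism}\label{sec:main}

We state the rent bound and then the theorem. Both are proved in Appendix~\ref{app}.

\subsection{Information rents}

For $x\in\Pi_i(\theta_i)$, define agent $i$'s \emph{retained share} of the $x$th dollar by
\[
m_i(\theta_i,x)=\E_{\theta_{-i}}\bigl[q_i(\theta)\bigl(1-\phi_i a_i(\theta,x)\bigr)\bigr]\in[0,1].
\]
For other $x$, set $m_i(\theta_i,x)=0$. No payment rule enters this definition.

\begin{lem}[Rent bound]\label{lem:rent}
In any feasible mechanism, every type $\theta_i$ of every agent $i$ has rent
\begin{equation}\label{eq:rent}
V_i(\theta_i)\ge\int_{\lth_i}^{\theta_i}\int_0^\infty -G_{i,2}(x|z)\,m_i(z,x)\de x\de z.
\end{equation}
\end{lem}

To interpret the bound, split the asset into claims, one for each $x$, where claim $x$ pays off if income exceeds $x$. Type $z$ values this claim at $1-G_i(x|z)$. The right side of \eqref{eq:rent} adds up Myerson's rent formula across claims, with $m_i(z,x)$ as the probability of receiving claim $x$. Without audits, it is the rent in a cash auction. With certain audits, it is the fraction $1-\phi_i$ of that rent.

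\subsection{Optimal mechanism}

For $\pi_i$ in the interior of $\Pi_i(\theta_i)$, let
\[
\mu_i(\theta_i,\pi_i)=-\frac{G_{i,2}(\pi_i|\theta_i)}{g_i(\pi_i|\theta_i)}\cdot\frac{1-F_i(\theta_i)}{f_i(\theta_i)},
\qquad
\Delta_i(\theta_i,\pi_i)=\phi_i\mu_i(\theta_i,\pi_i)-c_i.
\]
The term $\Delta_i$ is the rent saved by an audit, net of its cost. The \emph{virtual value} is
\[
\psi_i(\theta_i)=\theta_i-\frac{1-F_i(\theta_i)}{f_i(\theta_i)}+\E_{\pi_i|\theta_i}\bigl[\max\{\Delta_i(\theta_i,\pi_i),0\}\bigr].
\]
A function on an interval is \emph{single-crossing from above} if, as its argument grows, it stays nonpositive once it is nonpositive and stays negative once it is negative.

\begin{as}[Regularity]\label{as}
For every $i$, the function $\Delta_i$ is single-crossing from above in each argument, and $\psi_i$ is strictly increasing.
\end{as}

Under this assumption, the incomes $x$ with $\Delta_i(\theta_i,x)\ge0$ form an initial segment of the open interval $(\lpi_i(\theta_i),\hpi_i(\theta_i))$. Define the \emph{auditing threshold} $\pi_i^*(\theta_i)$ to be $0$ if the segment is empty, $\infty$ if it is the whole interval, and its supremum otherwise. In the last case the threshold lies in the open interval. In all cases, for $x$ in that interval,
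\begin{equation}\label{eq:sign}
\Delta_i(\theta_i,x)\ge0\ \text{ if }x<\pi_i^*(\theta_i),
\qquad
\Delta_i(\theta_i,x)<0\ \text{ if }x>\pi_i^*(\theta_i).
\end{equation}
Finally, let $\Phi_i(\theta_i)=-\phi_i\int_0^{\pi_i^*(\theta_i)}G_{i,2}(x|\theta_i)\de x$.

\begin{thm}[Optimal mechanism; Ball and Pekkarinen]\label{thm:main}
Suppose that Assumption~\ref{as} holds. Define
\begin{align*}
q_i^*(\theta)&=\ind\{\psi_i(\theta_i)\ge0\text{ and }\psi_i(\theta_i)>\psi_j(\theta_j)\text{ for all }j\ne i\},\\
a_i^*(\theta,\pi_i')&=\ind\{\pi_i'<\pi_i^*(\theta_i)\},\\
r_i^*(\theta,\pi_i')&=\phi_i\min\{\pi_i',\pi_i^*(\theta_i)\},\\
p_i^*(\theta,\pi_i',\pi_i)&=\phi_i\min\{\pi_i,\pi_i^*(\theta_i)\}-\phi_i\min\{\pi_i',\pi_i^*(\theta_i)\},\\
t_i^*(\theta)&=q_i^*(\theta)\E_{\pi_i|\theta_i}[\pi_i-r_i^*(\theta,\pi_i)]-\int_{\lth_i}^{\theta_i}q_i^*(z,\theta_{-i})\bigl(1-\Phi_i(z)\bigr)\de z.
\end{align*}
This mechanism is optimal, dominant-strategy incentive compatible, and dominant-strategy individually rational.
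\end{thm}

The transfers make \eqref{eq:rent} an equality. The allocation and auditing rules maximize expected surplus minus the rents in \eqref{eq:rent}. Honesty is optimal because a higher type report gives the agent a weakly larger share of every dollar.

\begin{rem}[Fewer constraints]
The proof of Lemma~\ref{lem:rent} uses \eqref{ICpi} and \eqref{ICth} only for under-reports, \eqref{IR} only for the lowest type, and only the right-hand inequality of Condition~\ref{cond}. So the mechanism remains optimal if all the other constraints are dropped. \citet{BP} note that the lower bound on the slope of the penalty can be replaced by any negative constant. Here no lower bound is needed.
\end{rem}

\subsection{Comparison with the original proof}\label{sec:comparison}

To obtain their payoff bound and show that it is attained, \citet[Appendices A.1 and A.4]{BP} take the following steps.
\begin{enumerate}
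\item They replace the penalty by an auxiliary rule with a known right derivative, and check that feasibility and the payoff are preserved.
\item They differentiate under the expectation over opponents and apply an envelope theorem of \citet{MS} to income reports. This yields an almost-everywhere derivative, which they complete on a null set.
\item They extend this derivative, by cases, to incomes outside the reported support, so that an exact integral formula holds there too.
\item They apply a second envelope theorem to type reports.
\item They repeat the derivation for the proposed mechanism, now without the auxiliary rule, to establish equality.
\end{enumerate}
Our proof has no counterpart to steps 1, 3, and 5. It takes the penalty as given, it needs only monotonicity outside the reported support, and it reads equality off the definition of $t^*$. Steps 2 and 4 give way to one elementary inequality (Fact~\ref{fact:increasing}), used twice. We never need to know that $u_i$ or $V_i$ is differentiable, or even continuous.

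The rest is adapted from their proof: differentiating the income distribution under the integral, maximizing pointwise, comparing thresholds on overlapping supports, and the final incentive inequality. That inequality is an instance of integral monotonicity \citep{PST}.

\section{Conclusion}

The optimality of royalty caps rests on one inequality: a winner who could under-report keeps at least the share $1-\phi_ia_i$ of each marginal dollar. Stochastic dominance converts this into a lower bound on his rent at the bidding stage, and capped linear royalties meet the bound exactly.

\appendix
\section{Proofs}\label{app}

When a single agent is considered, we drop his index. His types are denoted $z,z',s$ and his incomes $x,y,y'$. Write $\E_z$ for the expectation over $\pi\sim G(\cdot|z)$, and let $\gamma(z,x)=-G_2(x|z)\in[0,L]$.\footnote{The function $\gamma$ is jointly measurable. On the relatively open set where $\lpi(z)<x<\hpi(z)$, it is a limit of difference quotients of the jointly continuous function $G$. Elsewhere it is zero.} For any function $v$, let $D_+v(x)=\liminf_{\varepsilon\downarrow0}(v(x+\varepsilon)-v(x))/\varepsilon$.

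\subsection{Two facts from calculus}

\begin{fact}\label{fact:increasing}
On an interval $[\alpha,\beta]$, let $v$ be weakly increasing and let $k$ be bounded and measurable. If $D_+v\ge k$ almost everywhere, then $v(y)-\int_\alpha^yk(x)\de x$ is weakly increasing in $y$.
\end{fact}

\begin{proof}
For $y<y'$ and $0<\varepsilon<y'-y$,
\[
\int_y^{y'-\varepsilon}\frac{v(x+\varepsilon)-v(x)}{\varepsilon}\de x
=\frac1\varepsilon\int_{y'-\varepsilon}^{y'}v-\frac1\varepsilon\int_y^{y+\varepsilon}v
\le v(y')-v(y).
\]
The integrand on the left is nonnegative, so Fatou's lemma gives $\int_y^{y'}k\le v(y')-v(y)$.
\end{proof}

\begin{fact}\label{fact:derivative}
Let $K(y)=\int_0^yk(x)\de x$, where $k$ is bounded and measurable. Then $z\mapsto\E_z[K(\pi)]$ is Lipschitz, with derivative $\int_0^\infty\gamma(z,x)k(x)\de x$ at every $z$.
\end{fact}

\begin{proof}
By Fubini's theorem, $\E_z[K(\pi)]=\int_0^{\max\Pi}k(x)(1-G(x|z))\de x$. The difference quotients of $1-G(x|\cdot)$ at $z$ are bounded by $L$. They converge to $\gamma(z,x)$ unless $x$ is an endpoint of $\Pi(z)$; for $x\notin\Pi(z)$, this is because $G(x|\cdot)$ is constant near $z$. Apply dominated convergence.
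\end{proof}

Since $\E_z[\pi]=z$, the case $k=1$ gives
\begin{equation}\label{eq:one}
\int_0^\infty\gamma(z,x)\de x=1.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:rent}}

Fix a feasible mechanism, an agent, and a type $z$. For $y\in\Pi$, let
\[
w(y)=u(z,\proj_{\Pi(z)}y\,|\,y),\qquad M(y)=\int_0^ym(z,x)\de x.
\]

\paragraph{Under-reporting income}
By Condition~\ref{cond}, for any report $x\in\Pi(z)$ and any $y<y'$ in $\Pi$,
\[
u(z,x|y')-u(z,x|y)\ge m(z,x)(y'-y)\ge0.
\]
So $w$ is weakly increasing for $y\le\lpi(z)$ and for $y\ge\hpi(z)$, where the report is constant. For $x<y$ in $\Pi(z)$, the same inequality and \eqref{ICpi} give
\[
w(y)\ge u(z,x|y)\ge w(x)+m(z,x)(y-x).
\]
Hence $w$ is weakly increasing on all of $\Pi$. Since $m(z,\cdot)$ vanishes off $\Pi(z)$, we also have $D_+w\ge m(z,\cdot)$ almost everywhere. By Fact~\ref{fact:increasing}, $w-M$ is weakly increasing.

\paragraph{Under-reporting the type}
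For $z'>z$,
\[
V(z')-V(z)\ \ge\ \E_{z'}[w(\pi)]-\E_z[w(\pi)]\ \ge\ \E_{z'}[M(\pi)]-\E_z[M(\pi)]\ \ge\ 0.
\]
The first inequality is \eqref{ICth}. The other two are stochastic dominance, applied to the weakly increasing functions $w-M$ and $M$. As $z$ was arbitrary, $V$ is weakly increasing. Dividing by $z'-z$ and using Fact~\ref{fact:derivative}, we get
\[
D_+V(z)\ge\int_0^\infty\gamma(z,x)\,m(z,x)\de x\qquad\text{for all }z<\hth.
\]
Now Fact~\ref{fact:increasing} and $V(\lth)\ge0$ give \eqref{eq:rent}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{The threshold is weakly decreasing}
The function $\hpi-\lpi$ has a positive minimum and $\lpi$ is uniformly continuous. So there is $\delta>0$ such that $\lpi(z')<\hpi(z)$ whenever $0<z'-z<\delta$. It suffices to compare such pairs. Suppose that $\pi^*(z)<\pi^*(z')$. Then $\pi^*(z)\ne\infty$ and $\pi^*(z')\ne0$, so $\pi^*(z)<\hpi(z)$ and $\lpi(z')<\pi^*(z')$. We can therefore choose $x$ with
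\[
\max\{\pi^*(z),\lpi(z')\}<x<\min\{\pi^*(z'),\hpi(z)\}.
\]
This $x$ is interior to both supports. By \eqref{eq:sign}, $\Delta(z,x)<0\le\Delta(z',x)$, which contradicts Assumption~\ref{as}.

\paragraph{Incentives}
Fix the opponents' reports and omit them from the notation. Consider a winner with income $y$ who has reported type $z'$. Whatever income he reports, his royalty and penalty total $\phi\min\{y,\pi^*(z')\}$ if he is audited and $\phi\pi^*(z')$ if he is not. The first amount is never larger than the second. An honest report pays the first amount, since it escapes audit only when $y\ge\pi^*(z')$. So an honest income report is optimal.\footnote{After a false type report, $y$ may be inadmissible. The report $\proj_{\Pi(z')}y$ then pays the first amount, because $y<\pi^*(z')$ implies $\lpi(z')<\pi^*(z')$. The argument does not need this.} Moreover, by reporting $z'$ and following any income-reporting strategy, type $z$ gets at most
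\[
W(z'|z)=q^*(z')\E_z\bigl[\pi-\phi\min\{\pi,\pi^*(z')\}\bigr]-t^*(z'),
\]
and honesty at both stages gives him exactly $W(z|z)$.

By Fact~\ref{fact:derivative}, $W(z'|\cdot)$ is Lipschitz, and its derivative at $s$ is
\[
\rho(z'|s)=\int_0^\infty\gamma(s,x)\,q^*(z')\bigl(1-\phi\ind\{x<\pi^*(z')\}\bigr)\de x\ \ge0.
\]
This is weakly increasing in $z'$, because $q^*$ is weakly increasing by Assumption~\ref{as} and $\pi^*$ is weakly decreasing. By \eqref{eq:one}, $\rho(s|s)=q^*(s)(1-\Phi(s))$. The definition of $t^*$ therefore says that
\begin{equation}\label{eq:tight}
W(z|z)=\int_{\lth}^z\rho(s|s)\de s\ \ge0.
\end{equation}
Adding and subtracting $W(z'|z')$, we obtain, for either ordering of $z$ and $z'$,
\[
W(z|z)-W(z'|z)=\int_{z'}^z\bigl(\rho(s|s)-\rho(z'|s)\bigr)\de s\ \ge0.
\]
This proves both dominant-strategy properties. Averaging over the opponents' types gives \eqref{ICpi}, \eqref{ICth}, and \eqref{IR}. Condition~\ref{cond} holds because $p^*$ is continuous and piecewise linear in true income, with slopes $\phi$ and $0$. So the mechanism is feasible.

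\paragraph{Optimality}
Take any feasible mechanism. Integrate \eqref{eq:rent} against $F_i$, exchange the order of integration, and use $(1-F_i)\gamma_i=\mu_if_ig_i$ to get
\[
\E[V_i]\ge\int_{\Theta_i}\int_0^\infty(1-F_i(z))\,\gamma_i(z,x)\,m_i(z,x)\de x\de z=\E\bigl[q_i\mu_i(1-\phi_ia_i)\bigr].
\]
Inside expectations, all functions are evaluated at the true $(\theta,\pi_i)$. The principal's payoff equals surplus minus rents, and so it is
\begin{align*}
\sum_i\E\bigl[q_i(\pi_i-c_ia_i)-V_i\bigr]
&\le\sum_i\E\bigl[q_i(\pi_i-\mu_i+a_i\Delta_i)\bigr]\\
&\le\sum_i\E[q_i\psi_i]\\
&\le\E\bigl[\max\{0,\psi_1,\dots,\psi_N\}\bigr].
\end{align*}
The second inequality uses $a_i\Delta_i\le\max\{\Delta_i,0\}$ and $\E_{\pi_i|\theta_i}[\mu_i]=(1-F_i(\theta_i))/f_i(\theta_i)$, which follows from \eqref{eq:one}.

For the proposed mechanism, all three inequalities are equalities. The first is tight because \eqref{eq:tight}, averaged over the opponents' types, is \eqref{eq:rent} with equality. The second is tight by \eqref{eq:sign}. The third is tight by the definition of $q^*$: types are independent and atomless and each $\psi_i$ is strictly increasing, so ties have probability zero. The last line does not depend on the mechanism, so the proposed mechanism is optimal.\qed

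\begingroup
\small
\setlength{\bibsep}{2pt}
\begin{thebibliography}{99}

\bibitem[Ball and Kattwinkel(2025)]{BK}
Ball, I., and D. Kattwinkel. 2025. ``Probabilistic Verification in Mechanism Design.'' \emph{Theoretical Economics} 20: 1247--1284.

\bibitem[Ball and Pekkarinen(2026)]{BP}
Ball, I., and T. Pekkarinen. 2026. ``Optimal Auction Design with Contingent Payments and Costly Verification.'' arXiv:2403.19945, version dated 16 April 2026.

\bibitem[Border and Sobel(1987)]{BorderSobel}
Border, K. C., and J. Sobel. 1987. ``Samurai Accountant: A Theory of Auditing and Plunder.'' \emph{Review of Economic Studies} 54: 525--540.

\bibitem[Carbajal and Ely(2013)]{CarbajalEly}
Carbajal, J. C., and J. C. Ely. 2013. ``Mechanism Design without Revenue Equivalence.'' \emph{Journal of Economic Theory} 148: 104--133.

\bibitem[Celik(2006)]{Celik}
Celik, G. 2006. ``Mechanism Design with Weaker Incentive Compatibility Constraints.'' \emph{Games and Economic Behavior} 56: 37--44.

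\bibitem[Courty and Li(2000)]{CourtyLi}
Courty, P., and H. Li. 2000. ``Sequential Screening.'' \emph{Review of Economic Studies} 67: 697--717.

\bibitem[DeMarzo et~al.(2005)]{DKS}
DeMarzo, P. M., I. Kremer, and A. Skrzypacz. 2005. ``Bidding with Securities: Auctions and Security Design.'' \emph{American Economic Review} 95: 936--959.

\bibitem[Es\H{o} and Szentes(2007)]{EsoSzentes}
Es\H{o}, P., and B. Szentes. 2007. ``Optimal Information Disclosure in Auctions and the Handicap Auction.'' \emph{Review of Economic Studies} 74: 705--731.

\bibitem[Kr\"ahmer and Strausz(2025)]{KS}
Kr\"ahmer, D., and R. Strausz. 2025. ``Unidirectional Incentive Compatibility.'' \emph{Journal of Economic Theory} 228: 106051.

\bibitem[Milgrom and Segal(2002)]{MS}
Milgrom, P., and I. Segal. 2002. ``Envelope Theorems for Arbitrary Choice Sets.'' \emph{Econometrica} 70: 583--601.

\bibitem[Moore(1984)]{Moore}
Moore, J. 1984. ``Global Incentive Constraints in Auction Design.'' \emph{Econometrica} 52: 1523--1535.

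\bibitem[Myerson(1981)]{Myerson}
Myerson, R. B. 1981. ``Optimal Auction Design.'' \emph{Mathematics of Operations Research} 6: 58--73.

\bibitem[Pavan et~al.(2014)]{PST}
Pavan, A., I. Segal, and J. Toikka. 2014. ``Dynamic Mechanism Design: A Myersonian Approach.'' \emph{Econometrica} 82: 601--653.

\bibitem[Royden(1988)]{Royden}
Royden, H. L. 1988. \emph{Real Analysis}. 3rd ed. New York: Macmillan.

\bibitem[S\'anchez and Sobel(1993)]{SanchezSobel}
S\'anchez, I., and J. Sobel. 1993. ``Hierarchical Design and Enforcement of Income Tax Policies.'' \emph{Journal of Public Economics} 50: 345--369.

\bibitem[Townsend(1979)]{Townsend}
Townsend, R. M. 1979. ``Optimal Contracts and Competitive Markets with Costly State Verification.'' \emph{Journal of Economic Theory} 21: 265--293.

\bibitem[Yoon(2026)]{Yoon}
Yoon, K. 2026. ``On the Sufficiency of Unidirectional Incentive Compatibility in Auctions.'' arXiv:2606.03051.

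\end{thebibliography}
\endgroup

\end{document}
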